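\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Or}{\operatorname{O}}

\begin{document}

\title[Non-projective hyperk\"ahler manifolds]
{Hodge isometries of non-projective hyperk\"ahler manifolds
- a short proof of a theorem of K. Oguiso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oguiso's theorem on the bimeromorphic automorphism
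group of a non-projective hyperk\"ahler manifold, including its existence and
optimality statements. Linear algebra replaces Salem polynomials and
Dirichlet's unit theorem, and a Kummer surface replaces McMullen's K3 surfaces
with Siegel disks.
\end{abstract}

\maketitle

\section{Introduction - Oguiso's theorem and the idea of the proof}

In [Og1], Keiji Oguiso discovered that a hyperk\"ahler manifold can have only a
very restricted group of bimeromorphic automorphisms unless it is projective.
The purpose of this note is to prove his theorem, Theorem (\ref{main}) below,
in a much shorter way. Statements of [Og1] are cited with the numbers of the
arXiv version.

\begin{definition}
A simply-connected compact K\"ahler manifold $M$ is {\it hyperk\"ahler} if
$H^0(M,\Omega_M^2)$ is spanned by a nowhere degenerate $2$-form $\sigma$.
\end{definition}

The Beauville-Bogomolov-Fujiki form $(\ ,\ )$ makes $H^2(M,\Z)$ a lattice of
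signature $(3,b_2(M)-3)$. Let $\rho(M)$ be the rank of the N\'eron-Severi
lattice $NS(M)$. One calls $NS(M)$ {\it elliptic} if it is negative definite
(possibly zero), and {\it parabolic} if it is negative semi-definite with
radical of rank one. For non-projective $M$ these are the only possibilities.

\begin{theorem}\label{main} {\rm [Og1, Theorem 1.5]}
Let $M$ be a non-projective hyperk\"ahler manifold. Then its group $\Bir(M)$ of
bimeromorphic automorphisms is almost abelian of rank at most
$\max(\rho(M)-1,1)$, hence finitely generated. In detail:
\begin{enumerate}
\item For elliptic $NS(M)$, there is an exact sequence
$$1\longrightarrow B\longrightarrow \Bir(M)\longrightarrow \Z^r
\longrightarrow 0$$
with $B$ finite and $r\in\{0,1\}$. If $b_2(M)-\rho(M)$ is odd, then $r=0$.
Both values of $r$ occur in every dimension $2m$.
\item For parabolic $NS(M)$, the group $\Bir(M)$ is almost abelian of rank at
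most $\rho(M)-1$. This bound is attained in dimension $2$.
\end{enumerate}
\end{theorem}

``Almost abelian of rank $r$'' means that a normal subgroup of finite index
maps onto $\Z^r$ with finite kernel (see Section 7).

The proof of (1) in [Og1] is arithmetic. An element of infinite order is shown
to act on the transcendental lattice with a Salem polynomial as characteristic
polynomial. Dirichlet's unit theorem then gives finite generation, and the
finiteness of Salem polynomials of given degree and bounded trace gives
$r\le1$. The value $r=1$ is realized by means of McMullen's K3 surfaces with
Siegel disks [Mc].

We know of no other proof of the whole theorem. Among later results, the
closest is due to Bayer-Fluckiger, van Geemen and Sch\"utt [BGS]. Using
hermitian forms over number fields, they show that in the elliptic case the
Hodge endomorphisms of the transcendental part form a totally real field or a
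Salem field. The bound $r\le1$ can be deduced from this, again with the unit
theorem. For surfaces, Cantat and Dujardin [CD] show that a non-elementary
automorphism group forces projectivity.

\begin{question}
Does Theorem (\ref{main}) require any algebraic number theory?
\end{question}

It does not. The upper bounds follow from the next statement about {\it all}
Hodge isometries, which we prove by linear algebra.

\begin{theorem}\label{hodge}
Let $M$ be a hyperk\"ahler manifold and $\Gamma$ the group of isometries of
$H^2(M,\Z)$ preserving the line $\C\sigma$.
\begin{enumerate}
\item If $NS(M)$ is elliptic, then either $\Gamma$ is finite, or
$b_2(M)-\rho(M)$ is even and $\Gamma$ maps onto $\Z$ with finite kernel.
\item If $NS(M)$ is parabolic, then a normal subgroup of finite index of
$\Gamma$ embeds into $\Z^{\rho(M)-1}$.
\end{enumerate}
\end{theorem}

The main point of (1) is as follows. If $F\ne\pm1$ is a Hodge isometry of the
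transcendental lattice, then $F-F^{-1}$ defines a symplectic form on it. So the
rank is even, and the sign of the determinant forces $F$ to have a real
eigenvector. The whole group $\Gamma$ scales this vector, and the logarithm of
the scaling factor is the required map onto $\Z$. Thus finite generation and
$r\le 1$ are obtained in one step.

The examples are also shorter. A single Kummer surface gives $r=1$. For the
optimality in (2), a limit argument replaces the lattice built from eighteen
large primes in [Og1, Section 7]. It works for every possible Picard number.

We use no result which originates in [Og1]. Our geometric input consists of
general facts, listed in Section 2, which hold for projective manifolds as
well; for these $\Bir(M)$ can contain a non-abelian free group [Og2]. We do
keep Oguiso's overall plan: pass to $H^2$, separate the two cases, and obtain
examples from Douady spaces and from K3 surfaces without $(-2)$-classes. Other
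borrowed ideas are credited where they appear.

Sections 3 and 4 treat the elliptic and the parabolic case. Sections 5 and 6
contain the corresponding examples. Section 7 is a brief appendix on the rank
of an almost abelian group.

\section{Standard facts on hyperk\"ahler manifolds}

In this section we fix the notation, state the results to be quoted, and prove
one lemma.

{\bf 1.} For a hyperk\"ahler manifold $M$, put $L:=H^2(M,\Z)$, $N:=NS(M)$ and
$\rho:=\rho(M)$. A subscript $\Q$, $\R$ or $\C$ denotes extension of scalars.
By [Be] (see also [GHJ, Part III]) and the Lefschetz $(1,1)$-theorem,
$$(\sigma,\sigma)=0,\qquad(\sigma,\overline\sigma)>0,\qquad
N=\{x\in L\mid(x,\sigma)=0\}.$$
The plane $P:=\R\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$
is positive definite, and $P^\perp=H^{1,1}(M,\R)$ has signature $(1,b_2(M)-3)$.
In particular, $P^\perp$ contains no totally isotropic plane.

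\begin{theorem}\label{huy}
{\rm ([Hu1, Theorem 3.11, Section 9 and Erratum], [GHJ, Proposition 25.14])}
\begin{enumerate}
\item $M$ is projective iff $N$ contains a vector of positive square.
\item The action on cohomology is a homomorphism $\Bir(M)\to\Gamma$ with finite
kernel.
\end{enumerate}
\end{theorem}

By (1), $M$ is non-projective iff $N$ is negative semi-definite. The radical of
$N$ is totally isotropic in $P^\perp$, so this means that $N$ is elliptic or
parabolic. By (2), {\it Theorem (\ref{hodge}) implies all of Theorem
(\ref{main}) except the existence and optimality statements.} Indeed, one pulls
back to $\Bir(M)$ and notes that a subgroup of $\Z^k$ is free of rank at most
$k$.

{\bf 2.} The next three facts are needed only for the examples. Let
$\Lambda:=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice. A {\it root}
is a lattice vector of square $-2$.

\begin{theorem}\label{kthree}
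{\rm ([BHPV, Chapter VIII] for (1) and (2), [Be] for (3))}
\begin{enumerate}
\item If $\sigma\in\Lambda_\C$ satisfies $(\sigma,\sigma)=0$ and
$(\sigma,\overline\sigma)>0$, then there are a K3 surface $S$ and an isometry
$H^2(S,\Z)\simeq\Lambda$ taking $H^{2,0}(S)$ to $\C\sigma$.
\item Let $S$ be a K3 surface such that $NS(S)$ has no root. Then every Hodge
isometry of $H^2(S,\Z)$ preserving each of the two components of
$\{x\in H^{1,1}(S,\R)\mid(x,x)>0\}$ is induced by an automorphism of $S$.
\item For a K3 surface $S$ and $m\ge2$, the Douady space $S^{[m]}$ is
hyperk\"ahler of dimension $2m$. There is an orthogonal decomposition
$H^2(S^{[m]},\Z)=H^2(S,\Z)\oplus\Z\delta$, compatible with the Hodge structures
and with automorphisms of $S$, where $\delta$ has type $(1,1)$ and square
$-2(m-1)$.
\end{enumerate}
\end{theorem}

{\bf 3.} For $g\in\Gamma$, write $g\sigma=\chi(g)\sigma$. Since $g$ preserves
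$(\sigma,\overline\sigma)$, we have $|\chi(g)|=1$. Moreover
\begin{equation}\label{period}
(gx,\sigma)=\chi(g)^{-1}(x,\sigma)\qquad(x\in L_\R).
\end{equation}
In particular, $\Gamma$ preserves $N$.

\begin{lemma}\label{schur}
The elements of $\Gamma$ commute with each other on $L_\Q/N_\Q$. For
$g\in\Gamma$, each of $g-1$ and $g+1$ is either zero or bijective on this space.
\end{lemma}

\begin{proof}
The map $x\mapsto(x,\sigma)$ identifies $L_\Q/N_\Q$ with a finite-dimensional
$\Q$-subspace of $\C$. By (\ref{period}), $g$ and $g\pm1$ act there as
multiplications by complex numbers.
\end{proof}

This is a form of a well-known observation; see [Za], [Hu2, Chapter 3] and
[Og1, Theorem 2.4].

\section{Hodge isometries in the case of elliptic N\'eron-Severi lattice}

In this section we prove Theorem (\ref{hodge})(1). Let $N$ be elliptic,
$T:=N^\perp\subset L$ and $t:=\operatorname{rank}T=b_2(M)-\rho$. Then $T$ has
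signature $(3,t-3)$ and $L_\Q=N_\Q\oplus T_\Q$. So Lemma (\ref{schur}) applies
to $T_\Q$.

If every element of $\Gamma$ acts on $T$ as $\pm1$, then $\Gamma$ embeds into
the finite group $\Or(N)\times\{\pm1\}$. We may therefore assume that there is
$f\in\Gamma$ with $F:=f|T\ne\pm1$.

\begin{claim}\label{real}
The rank $t$ is even, and $F$ has a real eigenvalue $\lambda\ne0,\pm1$.
\end{claim}

\begin{proof}
By Lemma (\ref{schur}), $F-1$ and $F+1$ are invertible on $T_\Q$. Hence so is
$F-F^{-1}=F^{-1}(F-1)(F+1)$, and the alternating form
$$((F-F^{-1})x,y)=(Fx,y)-(x,Fy)$$
is non-degenerate. Thus $t$ is even, and the determinant of this form, being
the square of a Pfaffian, is positive. The determinant of $(\ ,\ )$ on $T$ has
sign $(-1)^{t-3}=-1$. Therefore the monic polynomial $\Phi(s):=\det(F-s)$
satisfies
$$\Phi(1)\Phi(-1)/\Phi(0)=\det(F-F^{-1})<0.$$
So $\Phi$ takes a negative value and has a real root, which is not $0$ or
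$\pm1$.
\end{proof}

Since $F^{-1}$ is the adjoint of $F$, the number $\lambda^{-1}$ is an eigenvalue
as well. Choose eigenvectors $u,u'\in T_\R$ for $\lambda,\lambda^{-1}$. As
$|\lambda|\ne1$, they are isotropic and, by (\ref{period}), they lie in
$P^\perp$. As $P^\perp$ has no totally isotropic plane, $(u,u')\ne0$. Counting
signatures, we get an orthogonal decomposition
\begin{equation}\label{split}
L_\R=P\oplus\R\langle u,u'\rangle\oplus E,\qquad E\ \text{negative definite}.
\end{equation}

\begin{claim}\label{log}
There is a homomorphism $\ell:\Gamma\to\R$ with finite kernel and non-zero
discrete image.
\end{claim}

\begin{proof}
The isometry $f$ preserves the three summands of (\ref{split}), and its
eigenvalues on the definite spaces $P$ and $E$ have absolute value $1$. So
$\R u$ and $\R u'$ are the full eigenspaces for $\lambda$ and $\lambda^{-1}$.
Every $g\in\Gamma$ commutes with $F$ on $T_\R$, hence preserves these two lines,
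hence also $E$. As $(u,u')\ne0$, we can write
$$gu=c(g)u,\qquad gu'=c(g)^{-1}u',$$
and we put $\ell(g):=\log|c(g)|$. The groups $\Or(P)$ and $\Or(E)$ are compact.
So, by (\ref{split}), the elements $g$ with $|\ell(g)|\le1$ form a bounded
subset of $\operatorname{End}(L_\R)$. They are integral matrices, so they are
finite in number. Thus $\ell$ has finite kernel and discrete image. Finally,
$\ell(f)=\log|\lambda|\ne0$.
\end{proof}

A non-zero discrete subgroup of $\R$ is isomorphic to $\Z$. This proves Theorem
(\ref{hodge})(1). \qed

\begin{remark}
The computation in Claim (\ref{real}) is the real case of a classical
determinant formula for isometries [Ba, Corollary 5.2]. In [BMS] that formula
helps to decide which Salem polynomials occur; here it is used to avoid them.
Taking logarithms of eigenvalues on common eigenvectors is familiar from the
easy half of the unit theorem, and from the work of Dinh and Sibony [DS] on
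commuting automorphisms.
\end{remark}

\section{Hodge isometries in the case of parabolic N\'eron-Severi lattice}

In this section we prove Theorem (\ref{hodge})(2). Let $N$ be parabolic with
radical $\Z v$. The lattice $\overline N:=N/\Z v$ is negative definite of rank
$\rho-1$. As in [Og1, Section 5], we pass to the normal subgroup of finite index
$$\Gamma_0:=\operatorname{Ker}\bigl(\Gamma\longrightarrow
\operatorname{GL}(\Z v)\times\Or(\overline N)\bigr).$$
Fix $w\in L$ with $(w,v)\ne0$. It suffices to show the following:

\begin{proposition}\label{para}
The rule $\tau(g):=gw-w \bmod \Z v$ defines an injective homomorphism
$\tau:\Gamma_0\to\overline N$.
\end{proposition}

\begin{proof}
Let $g\in\Gamma_0$. The linear form $(\,\cdot\,,v)$ on $L_\Q/N_\Q$ is non-zero,
and it vanishes on the image of $g-1$ because $gv=v$. So $g-1$ is not bijective
on this space, and Lemma (\ref{schur}) gives
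$$(g-1)L\subset L\cap N_\Q=N.$$
Thus $\tau$ is well defined. It is a homomorphism, since
$ghw-w=g(hw-w)+(gw-w)$ and $g$ acts trivially on $\overline N$.

Suppose that $\tau(g)=0$, say $gw=w+kv$. Comparing squares gives $2k(w,v)=0$,
so $gw=w$. The sublattice $D:=N\cap w^\perp$ is then $g$-stable, and it injects
into $\overline N$. Hence $D$ is negative definite and $g$ fixes it pointwise.
Take any $x\in L$ and put $y:=gx-x\in N$. Then $(y,w)=(gx,gw)-(x,w)=0$, so
$y\in D$. Consequently $(y,y)=(gx,gy)-(x,y)=0$, and $y=0$. Thus $g=1$.
\end{proof}

\section{Examples with elliptic N\'eron-Severi lattice}

In this section we realize $r=0$ and $r=1$ in each dimension. The following
standard lemma will also serve in Section 6.

\begin{lemma}\label{ns}
Let $N\subset\Lambda$ be a primitive sublattice orthogonal to some positive
definite plane of $\Lambda_\R$. Then there are a K3 surface $S$ and an isometry
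$H^2(S,\Z)\simeq\Lambda$ taking $NS(S)$ to $N$.
\end{lemma}

\begin{proof}
Let $x,y\in W:=(N_\R)^\perp$ span a positive definite plane. Since
$W^\perp\cap\Lambda=N$, each $z\in\Lambda\setminus N$ cuts out a proper
hyperplane $z^\perp\cap W$ of $W$. Move $x$ slightly in $W$ so that it avoids
these countably many hyperplanes. The plane stays positive definite, and the
vectors of $\Lambda$ orthogonal to it are now exactly those of $N$. Take an
orthonormal basis $x',y'$ of the plane and apply Theorem (\ref{kthree})(1) to
$\sigma:=x'+\sqrt{-1}\,y'$.
\end{proof}

The next example is one of the elementary Kummer examples which precede the
construction of Siegel disks in [Mc]. See also [Vo] for the use of Galois
conjugation to exclude Hodge classes on a torus.

\begin{lemma}\label{kummer}
There is a K3 surface $S$ with elliptic $NS(S)$ and with an automorphism acting
on $H^2(S,\Z)$ with infinite order.
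\end{lemma}

\begin{proof}
The polynomial $s^4+s+1$ is positive on $\R$ and has discriminant $229\ne0$. Let
$\alpha,\overline\alpha,\beta,\overline\beta$ be its roots; their product is
$1$. The map $s\mapsto(\alpha,\beta)$ embeds the ring $\Z[s]/(s^4+s+1)$ as a
lattice in $\C^2$. Let $A$ be the quotient torus. Multiplication by the unit
$s$ defines an automorphism $\varphi$ of $A$.

Consider the operator $\psi:=\varphi^*+(\varphi^*)^{-1}$ on
$H^2(A,\Q)=\bigwedge^2H^1(A,\Q)$, and put
$$y_1:=\alpha\beta+\overline\alpha\overline\beta,\qquad
y_2:=\alpha\overline\alpha+\beta\overline\beta,\qquad
y_3:=\alpha\overline\beta+\overline\alpha\beta.$$
The eigenvalue of $\psi$ on $H^{2,0}(A)$ is $y_1$, and its eigenvalues on
$H^{1,1}(A)$ are $y_2$ and $y_3$. The $y_i$ are the roots of the resolvent cubic
$y^3-4y-1$, which has no rational root. So they are distinct and conjugate over
$\Q$. Hence $y_1$ is an eigenvalue of $\psi$ on every non-zero $\psi$-stable
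rational subspace. Since $NS(A)_\Q$ is $\psi$-stable and lies in $H^{1,1}(A)$,
it is zero. The cubic is negative at $y=2$, so it has a root greater than $2$.
Therefore $\varphi^*$ has infinite order.

Let $S$ be the Kummer K3 surface of $A$, that is, the minimal resolution of
$A/\{\pm1\}$. Then $\varphi$ induces an automorphism of $S$. Compatibly with
this action, the Hodge structure $H^2(S,\Q)$ is the direct sum of $H^2(A,\Q)$
and the span of the sixteen disjoint exceptional $(-2)$-curves. So these curves
span $NS(S)_\Q$, and both assertions follow.
\end{proof}

\begin{proposition}
For every $m\ge1$, both $r=0$ and $r=1$ occur in Theorem (\ref{main})(1) with
$\dim M=2m$.
\end{proposition}

\begin{proof}
Let $S$ be a K3 surface with elliptic $NS(S)$ and put $M:=S^{[m]}$, where
$S^{[1]}=S$. By Theorem (\ref{kthree})(3), $NS(M)$ is elliptic and
$b_2(M)-\rho(M)=22-\rho(S)$. By Lemma (\ref{ns}), we can choose $S$ so that
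$NS(S)$ is generated by one root. Then $b_2(M)-\rho(M)=21$ is odd, so $r=0$. If
instead $S$ is as in Lemma (\ref{kummer}), then $\Bir(M)$ is infinite, so $r=1$.
\end{proof}

\section{K3 surfaces attaining the parabolic bound}

In this section we finish the proof of Theorem (\ref{main}). If a K3 surface
$S$ has parabolic $NS(S)$, then $NS(S)$ lies in the hyperplane $v^\perp$ of
$H^{1,1}(S,\R)\simeq\R^{20}$, so $1\le\rho(S)\le19$. The case $\rho=19$ of the
next theorem is [Og1, Theorem 7.1].

\begin{theorem}\label{sharp}
For each $\rho$ with $1\le\rho\le19$, there is a K3 surface $S$ with parabolic
$NS(S)$ of rank $\rho$ such that $\Bir(S)$ is almost abelian of rank $\rho-1$.
\end{theorem}

Write $\Lambda=U\oplus\Lambda'$, where $U=\Z\langle v,w\rangle$ with
$(v,v)=(w,w)=0$ and $(v,w)=1$. The lattice $\Lambda'$ is even of signature
$(2,18)$.

\begin{lemma}\label{rootfree}
Some rational positive definite plane $\Pi\subset\Lambda'_\R$ is orthogonal to
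no root of $\Lambda'$.
\end{lemma}

\begin{proof}
Avoiding countably many hyperplanes as in Lemma (\ref{ns}), we find a real
positive definite plane $\Pi_\infty$ orthogonal to no root. Take rational
positive definite planes $\Pi_n$ converging to $\Pi_\infty$, and suppose that
each $\Pi_n$ is orthogonal to a root $\delta_n$. If the $\delta_n$ are bounded
for a Euclidean norm $\|\cdot\|$, then one root occurs infinitely often and is
orthogonal to $\Pi_\infty$, a contradiction. Otherwise, a subsequence of
$\delta_n/\|\delta_n\|$ converges to a non-zero isotropic vector of
$\Pi_\infty^\perp$. This is also impossible, as $\Pi_\infty^\perp$ is negative
definite.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{sharp})]
The lattice $\Pi^\perp\cap\Lambda'$ is primitive, negative definite of rank
$18$, and has no root. Choose a primitive sublattice $K$ of it of rank $\rho-1$.
Then $N:=\Z v\oplus K$ is primitive in $\Lambda$, parabolic of rank $\rho$ and
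orthogonal to $\Pi$, and it has no root. By Lemma (\ref{ns}), $N=NS(S)$ for a K3
surface $S$ with $H^2(S,\Z)=\Lambda$.

For $a\in K$, consider the Eichler transvection [Ei]
$$g_a(x):=x+(x,v)a-(x,a)v-\tfrac12(a,a)(x,v)v.$$
It is integral because $\Lambda$ is even. Using $(v,v)=(v,a)=0$, one checks by
expanding that it is an isometry with inverse $g_{-a}$. It fixes every vector
orthogonal to $v$ and $a$, in particular $\sigma$ and $v$. The two components
of $\{x\in H^{1,1}(S,\R)\mid(x,x)>0\}$ are distinguished by the sign of $(x,v)$,
so $g_a$ preserves each of them. By Theorem (\ref{kthree})(2), $g_a$ comes from
an automorphism of $S$.

The formula also shows that $g_a\in\Gamma_0$ and $\tau(g_a)=a\bmod\Z v$. Hence
the preimage of $\Gamma_0$ in $\Bir(S)$, a normal subgroup of finite index, maps
{\it onto} $\overline N\simeq\Z^{\rho-1}$. The kernel is finite by Theorem
(\ref{huy})(2) and Proposition (\ref{para}).
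\end{proof}

This completes the proof of Theorem (\ref{main}).

\section{The rank of an almost abelian group (Appendix)}

We recall the definition used above, which is that of [Og1, Definition 9.1].

\begin{definition}
A group $G$ is {\it almost abelian of rank $r$} if some normal subgroup $G_0$ of
finite index admits a surjective homomorphism onto $\Z^r$ with finite kernel.
\end{definition}

Such a group is finitely generated, because $G_0$ is. The number $r$ depends
only on $G$. Indeed, a subgroup $H$ of finite index in $G_0$ also maps onto a
copy of $\Z^r$ with finite kernel, so $\operatorname{Hom}(H,\Z)\simeq\Z^r$.
Given two choices of $G_0$, take their intersection as $H$.

\end{document}
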